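\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}
\newtheorem{emp}[prop]{}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hX}{\hat{X}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Seshadri constants and projective spaces]{A short proof of the
characterization of projective spaces by Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Zhuang showed that $\bP^n$ is the only complex $\bQ$-Fano $n$-fold
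whose anti-canonical divisor has Seshadri constant larger than $n$ at a smooth
point. We deduce this directly from Kawamata--Viehweg vanishing, by
constructing the homogeneous coordinates. No contraction morphisms or rational
curves are used.
\end{abstract}

\maketitle

\section{Introduction}

A number of theorems say that a variety with sufficiently positive
anti-canonical divisor is a projective space. Their proofs follow two main
patterns. Kobayashi and Ochiai \cite{ko73} assume that $-K_X$ is $n+1$ times an
ample class $H$, where $n=\dim X$, and they use a vanishing theorem to find
coordinates among the sections of $H$. When no candidate for the hyperplane
class is given, one usually turns to rational curves or contractions, as in the
work of Mori \cite{mor79}, of Cho, Miyaoka and Shepherd-Barron \cite{cmsb}, and
recently of Fujino, Jovinelly, Lehmann and Riedl \cite{fjlr}.

This note concerns the characterization of $\bP^n$ by Seshadri constants, whose
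existing proofs follow the second pattern. We show that the first is enough. We
work over $\bC$, and call a normal projective variety $X$ \emph{$\bQ$-Fano} if
it is klt and $-K_X$ is $\bQ$-Cartier and ample.

\begin{defn}
Let $p$ be a smooth point of a normal projective variety $X$, and write
$\sigma:\hX\to X$ for its blow-up and $E$ for the exceptional divisor. For an
ample $\bQ$-Cartier divisor $L$, the \emph{Seshadri constant} $\epsilon(L,p)$
is the supremum of the real numbers $x>0$ for which $\sigma^*L-xE$ is ample.
\end{defn}

Thus $\sigma^*L-xE$ is ample exactly when $0<x<\epsilon(L,p)$, and nef exactly
when $0\le x\le\epsilon(L,p)$. Here is the result that we reprove.

\begin{thm}[{Liu--Zhuang \cite[Theorem 2]{lz}}]\label{mainthm}
An $n$-dimensional $\bQ$-Fano variety $X$ with $\epsilon(-K_X,p)>n$ at some
smooth point $p$ is isomorphic to $\bP^n$.
\end{thm}

The smooth case is due to Bauer and Szemberg \cite[Theorem 1.7]{bs}, who show
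that a jet bundle of $-K_X$ is trivial and then apply Mori's characterization
of $\bP^n$. Murayama \cite{mur} treats smooth varieties with
$\epsilon(-K_X,p)\ge n+1$ in positive characteristic. In the singular case, Liu
and Zhuang apply the basepoint-free theorem to
$\sigma^*(-K_X)-\epsilon(-K_X,p)E$. By cutting down to normal surfaces, they
prove that the resulting contraction is not birational and then that it is a
$\bP^1$-bundle, which they identify. Zhuang's proof in positive characteristic
\cite{zhu22} goes through the same contraction, and the logarithmic variant in
\cite[Appendix B]{lmz} follows a similar line.

Apart from basic properties of ample and nef divisors, the proof below uses
only the Kawamata--Viehweg vanishing theorem, which is also an ingredient of
\cite{lz}. It needs no basepoint-free, rationality or cone theorem, no theory
of surface singularities, and no earlier characterization of $\bP^n$. The klt
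hypothesis enters only once, and is easy to remove. So we also recover the
following case of \cite[Theorem 1.5]{zhu18}.

\begin{thm}[Zhuang]\label{thm:normal}
Theorem \ref{mainthm} holds for every normal projective variety $X$ such that
$-K_X$ is $\bQ$-Cartier and ample.
\end{thm}

\medskip

Section \ref{sec2} contains the proof of Theorem \ref{mainthm}, which has three
steps. First, we take the least $r>0$ such that $\sigma^*(-rK_X)-(rn+1)E$ is
nef, and show that $L=-rK_X$ and $d=rn+1$ satisfy $(L^n)=d^n$. This is the
argument of Bauer and Szemberg \cite[Proposition 1.1 and Corollary 1.3]{bs},
applied to Weil divisors; it was used on singular varieties in \cite{zhu22} to
prove that the Seshadri constant is rational. Second, we observe that the
identity $(x_1^{d-1}x_2)^d=(x_1^d)^{d-1}x_2^d$ between forms on the tangent
space at $p$ lifts to an identity between global sections. This forces
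$L\sim dH$ for a Weil divisor $H$ (Lemma \ref{root}). It is this step that
replaces Mori theory, and we have not seen it elsewhere. Third, with $H$ in
hand, we finish in the spirit of \cite{ko73}: a comparison of Taylor expansions
at $p$ shows that the section ring of $H$ is a polynomial ring. Section
\ref{sec3} supplies the one modification needed for Theorem \ref{thm:normal}.

\section{Proof of Theorem \ref{mainthm}}\label{sec2}

A normal projective curve with ample anti-canonical divisor is $\bP^1$, so we
assume $n\ge2$. Throughout this section, $X$ is a $\bQ$-Fano variety of
dimension $n$ and $\sigma:\hX\to X$ is the blow-up of a smooth point $p$. We
have $E\cong\bP^{n-1}$, $\cO_E(-E)\cong\cO_E(1)$ and
$K_{\hX}=\sigma^*K_X+(n-1)E$. By a \emph{divisor} we mean a Weil divisor with
integer coefficients. Every divisor on $X$ is Cartier near $p$, so the pullback
by $\sigma$ of a $\bQ$-Cartier divisor again has integer coefficients.

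Fix local coordinates $x_1,\dots,x_n$ generating the maximal ideal
$\fm\subset\cO_{X,p}$. Given a divisor $M$, we choose a generator of $\cO_X(M)$
at $p$ and use its powers to trivialize the sheaves $\cO_X(mM)$ there. A
nonzero section then has a Taylor expansion in $x_1,\dots,x_n$, whose nonzero
homogeneous part of lowest degree we call its \emph{initial form}. The initial
form of a product is the product of the initial forms. The degree of the
initial form is the multiplicity at $p$ of the zero divisor of the section.

We use Kawamata--Viehweg vanishing in the following form
\cite[Theorem 1-2-5 and Remark 1-2-6]{kmm}: \emph{if $Y$ is a projective klt
variety and $N$ is a $\bQ$-Cartier divisor such that $N-K_Y$ is nef and big,
then $H^i(Y,\cO_Y(N))=0$ for $i>0$.} Recall also that a nef divisor has
nonnegative top self-intersection number, and is big if and only if this number
is positive \cite[Theorems 1.4.9 and 2.2.16]{laz}.

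The first lemma is Demailly's method of producing jets; see \cite[\S 6]{dem}
and \cite[\S 5.1]{laz}.

\begin{lem}\label{lift}
Let $M$ be a $\bQ$-Cartier divisor on $X$ and $k\ge0$ an integer such that
$A=\sigma^*(M-K_X)-(n+k)E$ is nef and big. Then every nonzero form of degree
$k$ is the initial form of a section of $M$, and $|\sigma^*M-kE|$ has no base
points on $E$.
\end{lem}

\begin{proof}
Put $N=\sigma^*M-kE$, so that $N-E=K_{\hX}+A$. The variety $\hX$ is smooth
along $E$ and isomorphic to $X\setminus\{p\}$ elsewhere. Hence it is klt, and
the sequence
\[
0\to\cO_{\hX}(N-E)\to\cO_{\hX}(N)\to\cO_E(k)\to0
\]
is exact. By vanishing, $H^0(\hX,N)\to H^0(E,\cO_E(k))$ is surjective. The
source is the space of sections of $M$ vanishing to order at least $k$ at $p$,
and the map takes the degree $k$ part of the Taylor expansion. Both assertions
follow.
\end{proof}

The next lemma is the usual B\'ezout-type bound (compare
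\cite[Proposition 5.1.9]{laz}), together with its equality case.

\begin{lem}\label{bezout}
Let $L$ be an ample $\bQ$-Cartier divisor on $X$ and $d$ a positive integer
such that
\begin{equation}\label{eq:max}
\sigma^*L-dE\ \text{ is nef}\qquad\text{and}\qquad (L^n)=d^n.
\end{equation}
If $G\sim_{\bQ}cL$ is an effective divisor, where $c\in\bQ$, then
$\mult_pG\le cd$. If equality holds, then every component of $G$ contains $p$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a component of $G$. Its strict transform $\hat\Gamma$ cuts out
a divisor of degree $\mult_p\Gamma$ on $E$, and $\sigma^*L$ is trivial near
$E$. Therefore
\[
0\le\big((\sigma^*L-dE)^{n-1}\cdot\hat\Gamma\big)
=(L^{n-1}\cdot\Gamma)-d^{n-1}\mult_p\Gamma.
\]
Since $L$ is ample, the inequality is strict when $p\notin\Gamma$. Summing with
the coefficients of $G$ gives $0\le cd^n-d^{n-1}\mult_pG$, with strict
inequality if some component misses $p$.
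\end{proof}

We can now construct the divisor that will become a hyperplane.

\begin{lem}\label{root}
Let $L$ and $d$ be as in Lemma \ref{bezout}. Suppose that $L$ has sections
$s,t,u$ with initial forms $x_1^d$, $x_1^{d-1}x_2$, $x_2^d$ respectively. Then
$L\sim dH$ for some divisor $H$.
\end{lem}

\begin{proof}
The sections $t^d$ and $s^{d-1}u$ of $dL$ have the same initial form, of degree
$d^2$. Their difference thus vanishes to order greater than $d^2$ at $p$, so it
is zero by Lemma \ref{bezout}. If $S,T,U$ are the zero divisors of $s,t,u$, we
obtain $dT=(d-1)S+U$, that is,
\begin{equation}\label{eq:root}
S-U=d(S-T).
\end{equation}

Since $\mult_pS=d$, every component of $S$ contains $p$, again by Lemma
\ref{bezout}. A common component of $S$ and $U$ would therefore have a local
equation at $p$ whose initial form is nonconstant and divides both $x_1^d$ and
$x_2^d$. This is impossible, so no cancellation occurs in $S-U$. By
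\eqref{eq:root}, all coefficients of $S$ are divisible by $d$, and we take
$H=\frac1dS$.
\end{proof}

\begin{emp}[\emph{Proof of Theorem \ref{mainthm}}]
Let $\delta=\epsilon(-K_X,p)-n>0$. For integers $m\ge0$ put
\[
D_m=\sigma^*(-mK_X)-(mn+1)E.
\]
Then $D_m$ is nef if and only if $m\delta\ge1$, and ample if $m\delta>1$. (For
$m=0$, note that $-E$ is negative on the strict transform of any curve through
$p$.) So for $r=\lceil1/\delta\rceil\ge1$, the divisor $D_{r-1}$ is not nef,
$D_r$ is nef, and $D_{r+1}$ is ample. Set $L=-rK_X$ and $d=rn+1$, so that
$D_r=\sigma^*L-dE$. Observe that for $M=-mK_X$ and $k=mn+1$, the divisor $A$ of
Lemma \ref{lift} is $D_{m+1}$.

We claim that $D_r$ is not big. Otherwise Lemma \ref{lift}, with $m=r-1$, shows
that $|D_{r-1}|$ has no base points on $E$. An irreducible curve $C$ that meets
$E$ is then not contained in the base locus, so $(D_{r-1}\cdot C)\ge0$. If $C$
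is disjoint from $E$, then $(D_{r-1}\cdot C)=(r-1)(-K_X\cdot\sigma_*C)\ge0$.
Hence $D_{r-1}$ is nef, a contradiction. It follows that
$(L^n)-d^n=(D_r^n)=0$, so \eqref{eq:max} holds.

Since $D_{r+1}$ is ample, Lemma \ref{lift} with $m=r$ shows that every nonzero
form of degree $d$ is the initial form of a section of $L$. By Lemma
\ref{root}, $L\sim dH$ for a divisor $H$. In particular $H$ is $\bQ$-Cartier
and ample, and $\sigma^*H-E\sim_{\bQ}\frac1dD_r$ is nef. For $k=0,1$, the
divisor
\[
\sigma^*(H-K_X)-(n+k)E=(\sigma^*H-kE)+(\sigma^*(-K_X)-nE)
\]
is ample, being the sum of a nef and an ample divisor. So Lemma \ref{lift}
gives sections $y_0,y_1,\dots,y_n$ of $H$ with initial forms $1,x_1,\dots,x_n$.

For $m\ge0$, consider the Taylor expansion map
\[
H^0(X,mH)\longrightarrow\cO_{X,p}/\fm^{m+1}.
\]
It is injective by Lemma \ref{bezout} with $c=m/d$. The initial forms of the
monomials of degree $m$ in $y_0,\dots,y_n$ are the monomials of degree at most
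$m$ in $x_1,\dots,x_n$, each occurring once. Hence the former monomials map to
a basis of $\cO_{X,p}/\fm^{m+1}$, and so they form a basis of $H^0(X,mH)$. In
other words,
\[
\bigoplus_{m\ge0}H^0(X,mH)=\bC[y_0,\dots,y_n]
\]
is a polynomial ring on $n+1$ generators of degree one. Choose $l>0$ such that
$lH$ is Cartier. Since $lH$ is ample and $\Proj$ is unchanged on passing to a
Veronese subring,
\[
X\cong\Proj\bigoplus_{m\ge0}H^0(X,mlH)\cong\Proj\bC[y_0,\dots,y_n]=\bP^n.
\]
This proves the theorem.\qed
\end{emp}

\begin{rem}
When $X$ is smooth, $((-K_X)^n)=(n+\frac1r)^n$ is an integer, so $r=1$ and
$\epsilon(-K_X,p)=n+1$, as in \cite{bs}. For singular $X$ this integrality is
not available, and we learn that $r=1$ only at the end. This is why Lemma
\ref{lift} is stated for divisors that need not be Cartier.
\end{rem}

\section{Arbitrary singularities}\label{sec3}

In this section $X$ is a normal projective variety such that $-K_X$ is
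$\bQ$-Cartier and ample. Here we use only the smooth form of Kawamata--Viehweg
vanishing \cite[Theorem 1-2-3]{kmm}: \emph{if $B$ is a nef and big
$\bQ$-divisor on a smooth projective variety $W$, and the fractional part of
$B$ has simple normal crossing support, then $H^i(W,K_W+\lceil B\rceil)=0$ for
$i>0$.}

\begin{emp}[\emph{Proof of Theorem \ref{thm:normal}}]
The klt hypothesis was used only in Lemma \ref{lift}, to show that
$H^0(\hX,N)\to H^0(E,\cO_E(k))$ is surjective. We keep the notation of that
lemma and prove the surjectivity without it.

By Hironaka's theorem \cite{hir}, there is a projective resolution
$\pi:W\to\hX$ that is an isomorphism over the smooth locus and whose
exceptional locus is a simple normal crossing divisor. We identify $E$ with its
preimage in $W$. Since $A$ has integer coefficients, the fractional part of
$\pi^*A$ is $\pi$-exceptional. Thus $N'=K_W+\lceil\pi^*A\rceil+E$ satisfies
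$H^1(W,N'-E)=0$. Choosing $K_W$ with $\pi_*K_W=K_{\hX}$, we have $\pi_*N'=N$.
Hence $N'$ agrees with $N$ near $E$, and $H^0(W,N')\subseteq H^0(\hX,N)$ as
spaces of rational functions. By the vanishing above, this subspace already
surjects onto $H^0(E,\cO_E(k))$.\qed
\end{emp}

\end{document}
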